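\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[english]{babel}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def \E {{\mathbb E}}
\def \N {{\mathbb N}}
\def \P {{\mathbb P}}

\begin{document}
\title{A Short Proof of Supercriticality for Annealed Approximations of Boolean Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chatterjee and Durrett \cite{CD} approximated Kauffman's boolean networks by a threshold
contact process with parameter $q$ on a random directed graph with $n$ vertices, each
having $r$ inputs. Mountford and Valesin \cite{MV} proved that, whenever $qr>1$, the
density of this process is close to the survival probability of a branching process up to
times exponential in $n$. We give a short, self-contained proof of their theorem. It rests
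on one observation: the number of vertices within a suitable fixed distance of the dual
process has positive drift at every step at which the dual is small and nonempty. This
follows from ordinary vertex expansion and yields an explicit Lyapunov function.
\end{abstract}

\section{Introduction}

In Kauffman's model of gene regulation \cite{kauff}, each of $n$ genes is on or off, and
updates its state by applying a random boolean function to the states of $r$ randomly chosen
genes. The entries of these functions are independent and equal ``on'' with probability $p$.
Derrida and Pomeau \cite{derpo}, who resampled the whole network at every step, located a
transition from order to chaos at $2p(1-p)r=1$. Chatterjee and Durrett \cite{CD} kept the
graph fixed and recorded only which genes have just changed state. Treating each lookup of a
boolean function as a fresh sample, they arrived at the following process, with $q=2p(1-p)$.

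Fix $r\in\N$ and $q\in(0,1)$. For $n>r$, let $V_n=\{x_1,\ldots,x_n\}$. Each $x\in V_n$ is
independently given a uniformly random $r$-element set $y(x)\subset V_n\setminus\{x\}$, its
\emph{inputs}. Let $\{B^x_t:x\in V_n,\ t\geq1\}$ be independent Bernoulli($q$) variables,
independent of the inputs. The \emph{threshold contact process} is defined by
$$\xi_0=V_n,\qquad
\xi_{t+1}=\{x\in V_n:\ B^x_{t+1}=1,\ y(x)\cap\xi_t\neq\varnothing\}.$$
Times are integers throughout. We write $\P_n$ and $\E_n$ for probability and expectation
over both the inputs and the dynamics.

Let $(Z^j_t)_{t\geq0}$ be the branching process that starts with $j$ individuals, each
individual having $r$ children with probability $q$ and none otherwise. Let $\rho$ be the
survival probability of $(Z^1_t)$. It was shown in \cite{CD} that, if $q(r-1)>1$, the density
$|\xi_t|/n$ is unlikely to be much below $\rho$ at times up to an exponential in $n$. Under
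the natural condition $qr>1$, only a stretched exponential time was reached there. Mountford
and Valesin closed the gap with the following theorem, which we prove anew.

\begin{theorem}[\cite{MV}]\label{thm:main}
Suppose $qr>1$. There is $c>0$ such that, for every $\epsilon>0$ and every sequence
$t_n\to\infty$ with $t_n\leq e^{cn}$,
$$\lim_{n\to\infty}\ \inf_{t_n\leq t\leq e^{cn}}
\P_n\left(\rho-\epsilon<\frac{|\xi_t|}{n}<\rho+\epsilon\right)=1.$$
\end{theorem}

As in \cite{CD,MV}, we work with the dual process. Let $\hat G_n$ be the directed graph on
$V_n$ with an edge $x\to z$ whenever $z\in y(x)$, and put $y(A)=\bigcup_{x\in A}y(x)$ for
$A\subset V_n$. Take a new family $\{\hat B^x_t:x\in V_n,\ t\geq0\}$ of independent
Bernoulli($q$) variables and set
$$\hat\xi^A_0=A,\qquad
\hat\xi^A_{t+1}=y\big(\{x\in\hat\xi^A_t:\hat B^x_t=1\}\big).$$
Given the graph, this is a Markov chain; we denote its law and expectation by
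$P_{\hat G_n}$ and $E_{\hat G_n}$. It is increasing in $A$, and $\varnothing$ is absorbing.
The set $\xi_t$ meets $A$ exactly when there is a path $z_0\to\cdots\to z_t$ with $z_0\in A$
and $B^{z_i}_{t-i}=1$ for $0\leq i<t$. The event $\{\hat\xi^A_t\neq\varnothing\}$ has the same
description with $\hat B^{z_i}_i$ in place of $B^{z_i}_{t-i}$. Hence
\begin{equation}\label{eq:dual}
\P_n(\xi_t\cap A=\varnothing)=\P_n(\hat\xi^A_t=\varnothing).
\end{equation}

The difficulty, identified in \cite{CD}, is that there are small sets $A$ with $|y(A)|$ only
about $(r-1)|A|$. An argument that follows $|\hat\xi_t|$ step by step using the worst-case
size of $y(A)$ therefore needs $q(r-1)>1$. We follow a different quantity. Define the balls
$$N_0(A)=A,\qquad N_{k+1}(A)=N_k(A)\cup y(N_k(A)),$$
so that $N_k(A)$ is the set of vertices reachable from $A$ in at most $k$ steps of
$\hat G_n$. For any $\lambda<r$, a union bound shows that with high probability
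$|N_1(A)|\geq\lambda|A|$ for all small sets $A$ (Lemma \ref{lem:exp}). Now each vertex of
$N_{g+1}(A)\setminus A$ lies in $N_g(\hat\xi^A_1)$ with probability at least $q$. So, for
small $A$,
\begin{equation}\label{eq:idea}
E_{\hat G_n}|N_g(\hat\xi^A_1)|\ \geq\ q\big(|N_{g+1}(A)|-|A|\big)
\ \geq\ q(\lambda-\lambda^{-g})\,|N_g(A)|.
\end{equation}
For $g=0$ the factor on the right is about $q(r-1)$, as in \cite{CD}. For large $g$ it is
about $qr$. Lemma \ref{lem:drift} is the exponential form of \eqref{eq:idea}. Iterating it
bounds the extinction probability from every initial set (Proposition \ref{prop:surv}). The
theorem then follows from a comparison with the branching process over a fixed number of steps
(Proposition \ref{prop:local}) and Chebyshev's inequality.

\subsection{Relationship between this proof and earlier work}

The use of the dual, the local comparison with a branching process and the second moment
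method come from \cite{CD}. Lemma \ref{lem:exp} is the classical union bound for expanders
(see \cite{HLW}); it is the computation behind the isoperimetric inequality of \cite{CD},
applied to $A\cup y(A)$ instead of $y(A)$. The idea of looking a fixed number $g$ of
generations ahead, so as to absorb a single loss of about $|A|$ vertices, is due to
\cite{MV}. Converting a drift into an exponential supermartingale is also standard
\cite{hajek}.

The proof in \cite{MV} maps a forest into $\hat G_n$ by an exploration algorithm, marks and
counts the collisions, and controls the dual on the pruned forest generation by generation,
in time blocks of length $g$. It reaches the range where this applies through the auxiliary
scales $(\log n)^2$ and $(\log\log n)^2$. Chatterjee \cite{chat} treats more general degree
distributions by a coupling with truncated branching processes. For the usual contact process
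on random graphs, arguments over time blocks that use embedded trees or the expansion of
neighbourhoods of bounded radius appear in \cite{MoV} and \cite{BNNS}.

Our contribution is the use of $|N_g(\hat\xi_t)|$ as a one-step potential, which we have not
found in earlier work. With it, the survival estimate needs no exploration, collision counts
or time blocks. Because that estimate holds for initial sets of every size, the auxiliary
scales disappear too, and both bounds on the density come out of the same computation.

\section{Proof of Theorem \ref{thm:main}}

From now on $qr>1$. The theorem is deduced from two propositions. The first is the familiar
local approximation.

\begin{proposition}\label{prop:local}
Fix $j,s\in\N$ and let $A=\{x_1,\ldots,x_j\}$. Under $\P_n$, $|\hat\xi^A_s|$ converges in
distribution to $Z^j_s$ as $n\to\infty$.
\end{proposition}

\begin{proof}
Reveal the inputs of the vertices of $N_{s-1}(A)$ one at a time, in breadth-first order. At
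most $M=j(1+r+\cdots+r^s)$ inputs are revealed and at most $M$ vertices are seen, counting
those of $A$. Given the past, each new input is uniform on a set of at least $n-r$ vertices.
So the probability of ever drawing a vertex already seen is at most $M^2/(n-r)\to0$. If this
does not happen, the revealed edges form $j$ disjoint $r$-ary trees of height $s$, and on such
a graph $|\hat\xi^A_s|$ has the law of $Z^j_s$.
\end{proof}

\begin{proposition}\label{prop:surv}
There are $a,c>0$ such that $\P_n(H_n)\to1$, where $H_n$ is the event that $\hat G_n$
satisfies
$$P_{\hat G_n}\big(\hat\xi^A_t=\varnothing\big)\leq e^{-a|A|}+e^{-cn}
\qquad\text{for all }A\subset V_n\text{ and }0\leq t\leq e^{cn}.$$
\end{proposition}

Before proving this, we derive the theorem from it.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $a$ and $c$ from Proposition \ref{prop:surv}, and let $u_n\in[t_n,e^{cn}]$ be a time at
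which the infimum in the theorem is attained. It suffices to show that
$Y_n=1-|\xi_{u_n}|/n$ tends to $1-\rho$ in probability.

Let $A=\{x_1,\ldots,x_j\}$ with $j\in\{1,2\}$, and put $p_n(j)=\P_n(\hat\xi^A_{u_n}=\varnothing)$.
Fix $s\in\N$. Once $u_n\geq s$, the Markov property at time $s$, applied given the graph,
yields
$$\P_n\big(\hat\xi^A_s=\varnothing\big)\ \leq\ p_n(j)\ \leq\
\E_n\big[e^{-a|\hat\xi^A_s|}\big]+e^{-cn}+\P_n(H_n^c).$$
By the two propositions,
$$\P(Z^j_s=0)\ \leq\ \liminf_{n\to\infty}p_n(j)\ \leq\ \limsup_{n\to\infty}p_n(j)\ \leq\
\E\big[e^{-aZ^j_s}\big].$$
From a state $k\geq1$ the branching process is absorbed in one step with probability
$(1-q)^k>0$, so all these states are transient. Thus it almost surely dies out or tends to
infinity. As $s\to\infty$, both outer terms therefore converge to its extinction probability
$(1-\rho)^j$, and we conclude that $p_n(j)\to(1-\rho)^j$.

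By \eqref{eq:dual} and the symmetry of the vertices,
$$\E_n[Y_n]=p_n(1)\to1-\rho,\qquad
\E_n[Y_n^2]=\frac1n\,p_n(1)+\frac{n-1}{n}\,p_n(2)\to(1-\rho)^2.$$
Chebyshev's inequality finishes the proof.
\end{proof}

Proposition \ref{prop:surv} requires two lemmas, one about the graph and one about the
dynamics. Fix $\lambda\in(1/q,r)$, so that $\lambda>1$, and then $g\in\N$ so large that
$$\mu:=\lambda-\lambda^{-g}>1/q.$$
Put $L=1+r+\cdots+r^{g+1}$, so that $|N_{g+1}(A)|\leq L|A|$ for every $A$. The function
$v\mapsto e^{-v/\mu}-(1-q+qe^{-v})$ vanishes at $0$ and has derivative $q-1/\mu>0$ there. We
can therefore fix $a>0$ such that
\begin{equation}\label{eq:a}
1-q+qe^{-aw}\leq e^{-aw/\mu}\qquad\text{for }0\leq w\leq L.
\end{equation}

\begin{lemma}\label{lem:exp}
There is $\kappa>0$ such that, with probability tending to $1$,
\begin{equation}\label{eq:exp}
|N_1(A)|\geq\lambda|A|\qquad\text{for all }A\subset V_n\text{ with }|A|\leq\kappa n.
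\end{equation}
\end{lemma}

\begin{proof}
Choose $\kappa\in(0,1/\lambda)$ with $(2e)^\lambda(\lambda\kappa)^{r-\lambda}\leq1/2$. Let
$1\leq m\leq\kappa n$ and $\ell=\lfloor\lambda m\rfloor\leq n$. If \eqref{eq:exp} fails for a
set $A$ of size $m$, then some set $S$ of size $\ell$ contains both $A$ and $y(A)$. There are
at most $\binom n\ell2^\ell\leq(2en/\ell)^\ell$ pairs $A\subset S$ of these sizes. For each of
them,
$$\P_n\big(y(A)\subset S\big)=\left[\binom{\ell-1}{r}\Big/\binom{n-1}{r}\right]^m
\leq(\ell/n)^{rm}.$$
So the probability of a failure at size $m$ is at most
$$(2e)^\ell\,(\ell/n)^{rm-\ell}\ \leq\
\Big[(2e)^\lambda(\lambda m/n)^{r-\lambda}\Big]^m.$$
The right side is at most $2^{-m}$, and tends to $0$ as $n\to\infty$ for each fixed $m$. By
dominated convergence, its sum over $1\leq m\leq\kappa n$ tends to $0$.
\end{proof}

Let $K_n=\lfloor\kappa n/L\rfloor$, and define the Lyapunov function
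$$h(A)=e^{-a|N_g(A)|},\qquad A\subset V_n.$$
It is decreasing in $A$ and satisfies $h(\varnothing)=1$ and $h(A)\leq e^{-a|A|}$.

\begin{lemma}\label{lem:drift}
If $\hat G_n$ satisfies \eqref{eq:exp}, then for every $A\subset V_n$,
$$E_{\hat G_n}\big[h(\hat\xi^A_1)\big]\leq h(A)+e^{-aK_n}.$$
\end{lemma}

\begin{proof}
Suppose first that $|A|\leq K_n$. The sets $N_0(A),\ldots,N_g(A)$ have at most
$LK_n\leq\kappa n$ elements, so \eqref{eq:exp} applies to each of them. This gives
$|N_{g+1}(A)|\geq\lambda|N_g(A)|$ and $|N_g(A)|\geq\lambda^g|A|$, whence
\begin{equation}\label{eq:gain}
|N_{g+1}(A)\setminus A|\geq\mu\,|N_g(A)|.
\end{equation}
Each vertex of $N_{g+1}(A)\setminus A$ belongs to $N_g(y(x))$ for some $x\in A$. Assign it to
the first such $x$, and let $w_x$ be the number of vertices assigned to $x$. These numbers
depend only on $A$ and the graph. They satisfy $w_x\leq|N_{g+1}(\{x\})|\leq L$, and their sum
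is the left side of \eqref{eq:gain}.

If $x\in A$ and $\hat B^x_0=1$, then $y(x)\subset\hat\xi^A_1$, so all the vertices assigned to
$x$ lie in $N_g(\hat\xi^A_1)$. Thus $|N_g(\hat\xi^A_1)|\geq\sum_{x\in A}w_x\hat B^x_0$. By
independence, \eqref{eq:a} and \eqref{eq:gain},
\begin{equation}\label{eq:super}
E_{\hat G_n}\big[h(\hat\xi^A_1)\big]\ \leq\ \prod_{x\in A}\big(1-q+qe^{-aw_x}\big)
\ \leq\ \exp\Big(-\frac a\mu\sum_{x\in A}w_x\Big)\ \leq\ h(A).
\end{equation}

If $|A|>K_n$, pick $A'\subset A$ with $|A'|=K_n$. Monotonicity and \eqref{eq:super} give
$$E_{\hat G_n}\big[h(\hat\xi^A_1)\big]\leq E_{\hat G_n}\big[h(\hat\xi^{A'}_1)\big]
\leq h(A')\leq e^{-aK_n}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:surv}]
Suppose that $\hat G_n$ satisfies \eqref{eq:exp}. By the Markov property and Lemma
\ref{lem:drift}, the expectation of $h(\hat\xi^A_t)$ grows by at most $e^{-aK_n}$ per step.
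Hence, for all $A$ and $t$,
$$P_{\hat G_n}\big(\hat\xi^A_t=\varnothing\big)\ \leq\ E_{\hat G_n}\big[h(\hat\xi^A_t)\big]
\ \leq\ e^{-a|A|}+t\,e^{-aK_n}.$$
Take $c=a\kappa/(3L)$, so that $aK_n\geq3cn-a$. If $t\leq e^{cn}$ and $n\geq a/c$, the last
term is at most $e^{a-2cn}\leq e^{-cn}$. So for large $n$ the event $H_n$ contains the event
\eqref{eq:exp}, whose probability tends to $1$ by Lemma \ref{lem:exp}.
\end{proof}

\end{document}
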